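\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks, citecolor = blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\calO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\frakN}{\mathfrak N}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frako}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Point masses, Eisenstein congruences,\\ and nonvanishing $L$-values in weight 2}
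\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Martin's theorem on Eisenstein congruences and nonvanishing central $L$-values for elliptic and Hilbert modular forms of weight 2. It rests on one identity, and needs neither an auxiliary cusp form nor a lifting lemma.
\end{abstract}

Mazur \cite[II.5.12]{Maz} showed that in prime level $N$, the weight 2 Eisenstein series is congruent to a cusp form modulo each prime factor of the numerator of $\frac{N-1}{12}$. Martin \cite{Mar17} extended this to all nonsquare levels and to Hilbert modular forms, and combined it with a nonvanishing result for central $L$-values. This note gives a simpler proof of his theorem. We begin with the statement over $\Q$.

Let $E_2 = -\frac1{24} + \sum_{n \ge 1} \sigma(n) q^n$ and $E_{2,N}(z) = \sum_{d \mid N} \mu(d)\, d\, E_2(dz)$. For a quadratic field $K$ with character $\eta_K$, put $L(s,f_K) = L(s,f)L(s,f\otimes \eta_K)$. All newforms below have weight 2 and trivial character.

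\begin{thma}[Martin]
Let $N = N_1N_2$, where $N_1$ is a product of odd powers of an odd number of distinct primes and $N_2$ is prime to $N_1$. Put
\[ m = \frac{\varphi(N_1)}{12}\, N_2 \prod_{\ell \mid N_2} (1+\ell^{-1}). \]
Let $p$ be a prime factor of the numerator of $m$, and $\frakp$ a prime of $\overline\Q$ above $p$.
\begin{enumerate}
\item[(i)] Some newform $f$ of level dividing $N$ has $a_\ell(f) \equiv \ell+1 \bmod \frakp$ for all primes $\ell \nmid N$.
\item[(ii)] If $N = N_1$ is squarefree and $p$ divides the numerator of $\frac{\varphi(N)}{24}$, then some newform $f$ of level $N$ has the same $q$-expansion as $E_{2,N}$ mod $\frakp$.
\item[(iii)] In the situation of (ii), let $K$ be an imaginary quadratic field in which no prime factor of $N$ splits, with $p \nmid h_K$. Then $f$ can be chosen so that also $L(1,f_K) \ne 0$.
\end{enumerate}
\end{thma}

Martin works with functions on the ideal classes $x$ of a definite quaternion order. Each class has a weight $1/w_x$, with $w_x$ a positive integer, and the weights add up to $m$. His proof has two steps. He first solves a linear Diophantine equation to get a cusp form whose values are all $1$ mod $p$. This need not be an eigenform, so he then extracts an eigenform by a minimality argument. The later treatments in \cite[\S5]{Mar18} and by Martin and Wakatsuki \cite[\S\S2, 8]{MW} keep both steps, with the Deligne--Serre lifting lemma as an option for the second.

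We need neither step. Instead we prove a divisibility in characteristic zero.

\begin{thmb}
Let $N$ and $m$ be as above. For each newform $f$ of level dividing $N$, choose any prime $\ell_f \nmid N$. Then
\[ \frac 1m \prod_f \bigl(\ell_f + 1 - a_{\ell_f}(f)\bigr) \]
is an algebraic integer.
\end{thmb}

The reason is as follows. The function $\delta$ equal to $w_x$ at one class $x$ and $0$ elsewhere is integer valued and has mean $1/m$. The operator $\prod_f (T_{\ell_f} - a_{\ell_f}(f))$ preserves algebraic integrality and kills the cuspidal part of $\delta$. What remains is a constant function, whose value is the displayed number.

Theorem A(i) follows, since otherwise we could choose the $\ell_f$ to make each factor of the product a unit at $\frakp$. The nonvanishing statement comes from the same computation, summed over the ideal classes of $K$.

\medskip
Section \ref{sec1} recalls Eichler's mass formula and the Jacquet--Langlands correspondence. Section \ref{sec2} proves the identity over a totally real field and deduces \cite[Theorem 2.1]{Mar17}, the Hilbert modular version of the congruence. Section \ref{sec3} adds Waldspurger's theorem and deduces \cite[Proposition 3.1]{Mar17}, the Hilbert modular version of (iii). These three classical results are also Martin's inputs, and nothing proved in \cite{Mar17} or \cite{MW} is used. For Theorem A(i) and (ii), even the Jacquet--Langlands correspondence can be avoided (Remark \ref{rem:theta}). We do not revisit Martin's separate congruence for algebraic $L$-values, which takes a congruence of quaternionic forms as its hypothesis.

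The argument gives a little more than these statements. It needs no hypothesis on the class numbers of the base field (these were first removed in \cite[\S8]{MW}), it bounds the depth of the congruences, and it allows $p \mid h_K$ when a higher power of $p$ divides $m$.

The quaternionic framework is Martin's, and the use of $h_K$ as the period of the constant function goes back to Gross \cite[\S11]{Gro}. The factors $T_\ell - a_\ell(f)$ occur one at a time in Martin's minimality argument. That denominators in a spectral decomposition force congruences is the familiar principle behind congruence modules (cf.\ \cite{Hid}). Our identity is a weighted form, with several operators, of Hoffman's observation \cite{Hof} that the all-ones matrix is a polynomial in the adjacency matrix of a connected regular graph. When $N \equiv 1 \bmod 12$ is prime and all the $\ell_f$ are equal, Theorem B follows from a count of spanning trees by Sugiyama \cite[Theorem 3.1]{Sug}. Letting $\ell_f$ depend on $f$ is what yields one form that is congruent at all primes at once.

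\section{Forms on a definite quaternion algebra} \label{sec1}

Everything in this section is standard. Let $F$ be a totally real field of degree $d$, with ring of integers $\frako_F$, class number $h_F$ and narrow class number $h_F^+$. Write $q_\ell$ for the norm of a prime $\ell$ of $F$. Let $\frakN = \frakN_1\frakN_2$ be a product of coprime nonzero integral ideals, where $\frakN_1$ is a product of odd powers of $r$ distinct primes and $r \equiv d \bmod 2$. Put
\[ m = 2^{1-d}\, |\zeta_F(-1)|\, N(\frakN) \prod_{\ell \mid \frakN_1} (1-q_\ell^{-1}) \prod_{\ell \mid \frakN_2} (1+q_\ell^{-1}). \]
For $F = \Q$ this is the number in Theorem A.

Call $\ell$ \emph{good} if $\ell \nmid \frakN_2$ and $\ell^2 \nmid \frakN_1$. The Eisenstein series $E$ enters only through its Hecke eigenvalues at good primes, which are $\lambda_\ell(E) = q_\ell+1$ for $\ell \nmid \frakN$ and $\lambda_\ell(E) = 1$ for $\ell \mid \frakN$.

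Let $B/F$ be the totally definite quaternion algebra whose finite ramified primes are those dividing $\frakN_1$, and let $\nu$ be its reduced norm. Let $\calO \subset B$ be any order with the following completions. For $\ell \nmid \frakN_1$, $\calO_\ell$ is an Eichler order whose level is the $\ell$-part of $\frakN_2$. For $\ell \mid \frakN_1$ with exponent $e$, we have $\calO_\ell = \frako_L + \frakP^{e-1}$, where $L \subset B_\ell$ is an unramified quadratic extension of $F_\ell$ and $\frakP$ is the prime of the maximal order of $B_\ell$. In both cases $\nu$ maps $\calO_\ell^\times$ onto $\frako_{F_\ell}^\times$.

For $x$ in the finite set $\Cl(\calO) = B^\times \bs \hat B^\times / \hat\calO^\times$, let $w_x = [B^\times \cap x\hat\calO^\times x^{-1} : \frako_F^\times]$. The class group $\Cl(\frako_F)$ acts on $\Cl(\calO)$ through the center of $\hat B^\times$, and the action preserves $w_x$. Let $\calM$ be the space of $\Cl(\frako_F)$-invariant functions $\phi : \Cl(\calO) \to \C$, and put
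\[ I(\phi) = \sum_{x \in \Cl(\calO)} \frac{\phi(x)}{w_x}. \]
This is the integral of $\phi$ against an invariant measure on $\hat F^\times B^\times \bs \hat B^\times$. Eichler's mass formula \cite[Main Theorem 26.1.5]{Voi} evaluates it on the constant function $\one$:
\begin{equation} \label{eq:mass}
 I(\one) = h_F\, m.
\end{equation}

For good $\ell$, the elements of $\calO_\ell$ whose reduced norm is a uniformizer form $\lambda_\ell(E)$ cosets $\beta\calO_\ell^\times$, and $(T_\ell\phi)(x) = \sum_\beta \phi(x\beta)$. These operators commute, and $T_\ell \one = \lambda_\ell(E)\one$. They are given by integer matrices, so their eigenvalues are algebraic integers.

Now decompose $\calM$ according to the irreducible automorphic representations $\pi$ of $B^\times(\A_F)$. The one-dimensional ones contribute the functions $\psi\circ\nu$, where $\psi$ runs over the group $\Psi$ of narrow class characters of $F$ with $\psi^2=1$. The others are described by the Jacquet--Langlands correspondence \cite[\S\S14--16]{JL}, and we get
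\begin{equation} \label{eq:JL}
 \calM = \C\one \ \oplus \bigoplus_{1 \ne \psi \in \Psi} \C(\psi\circ\nu) \ \oplus\ \bigoplus_{f \in \calF} \calS_f.
\end{equation}
Here $\calF$ is a finite set of cuspidal Hilbert newforms of parallel weight 2, whose levels divide $\frakN$ and are divisible by every prime factor of $\frakN_1$. The space $\calS_f$ lies in the representation corresponding to $f$. For good $\ell$, the operator $T_\ell$ acts on $\calS_f$ by the Hecke eigenvalue $\lambda_\ell(f)$, and on $\psi\circ\nu$ by $\psi(\ell)\lambda_\ell(E)$. Being an invariant integral, $I$ vanishes on every summand but the first.

As $\calO$ need not be an Eichler order, we recall how the levels and eigenvalues are checked. At $\ell \nmid \frakN_1$ the correspondence does not change $\pi_\ell$. At $\ell \mid \frakN_1$, let $U^j$ be the group of units of the maximal order that are $1$ mod $\frakP^j$. The exponent of $\ell$ in the level of $f$ is the least $c \ge 1$ such that $\pi_\ell$ is trivial on $U^{c-1}$ (\cite[\S56]{BH}; see \cite[\S2.2]{Mar20}). Since $U^{e-1} \subset \calO_\ell^\times$ is normal in $B_\ell^\times$ and fixes a nonzero vector, $c \le e$. If $e = 1$, then $\pi_\ell = \chi\circ\nu$ with $\chi$ unramified. This corresponds to the Steinberg representation twisted by $\chi$, and both eigenvalues equal $\chi(\ell)$.

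\section{Eisenstein congruences} \label{sec2}

Fix a prime $\frakp$ of $\overline\Q \subset \C$ above a rational prime $p$. For $f \in \calF$, write $f \sim E$ if $\lambda_\ell(f) \equiv \lambda_\ell(E) \bmod \frakp$ for all good $\ell$.

\begin{prop} \label{key}
Let $y_1, \dots, y_n \in \Cl(\calO)$, with $n \ge 1$ and repetitions allowed, and put $P(\phi) = \sum_i \phi(y_i)$. Assume $P(\psi\circ\nu) = 0$ for all $\psi \ne 1$ in $\Psi$. Let $\calF_P$ be the set of $f \in \calF$ such that $P$ is nonzero on $\calS_f$. Then, for any choice of good primes $\ell_f$,
\[ \frac nm \prod_{f \in \calF_P} \bigl( \lambda_{\ell_f}(E) - \lambda_{\ell_f}(f) \bigr) \]
is an algebraic integer. In particular, if $p$ divides the numerator of $m/n$, then $f \sim E$ for some $f \in \calF_P$.
\end{prop}

\begin{proof}
Fix $x \in \Cl(\calO)$ and put
\[ \delta = w_x \sum_{z \in \Cl(\frako_F)} 1_{zx} \in \calM, \qquad T = \prod_{f \in \calF_P} \bigl( T_{\ell_f} - \lambda_{\ell_f}(f) \bigr), \]
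where $1_y$ is the characteristic function of $y$. We have $I(\delta) = h_F$, so by \eqref{eq:mass} the component of $\delta$ in $\C\one$ is $\frac1m \one$. The operator $T$ acts by a scalar on each summand of \eqref{eq:JL}, and each summand but the first is killed by $T$ or by $P$. Hence
\[ P(T\delta) = \frac 1m P(T\one) = \frac nm \prod_{f \in \calF_P} \bigl( \lambda_{\ell_f}(E) - \lambda_{\ell_f}(f) \bigr). \]
The left side is an algebraic integer, because the values of $\delta$ and the matrix entries of $T$ are.

If no $f \in \calF_P$ has $f \sim E$, choose each $\ell_f$ with $\lambda_{\ell_f}(f) \not\equiv \lambda_{\ell_f}(E) \bmod \frakp$. The (possibly empty) product is then a unit at $\frakp$, so $n/m$ is $p$-integral.
\end{proof}

\begin{thm} \label{thm:cong}
Suppose $p$ divides the numerator of $m/|\Psi|$. Then there is an eigenform $f \in S_2(\frakN)$ with $\lambda_\ell(f) \equiv \lambda_\ell(E) \bmod \frakp$ for all good $\ell$. It can be taken to be a newform whose level divides $\frakN$ and is divisible by every prime factor of $\frakN_1$. In particular, the level is $\frakN$ if $\frakN = \frakN_1$ is squarefree.
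\end{thm}

\begin{proof}
Since $\nu : \hat B^\times \to \hat F^\times$ is onto, we can choose $n = |\Psi|$ points $y_i$ whose reduced norms represent the narrow class group modulo squares. Orthogonality of characters gives $P(\psi\circ\nu)=0$ for $\psi \ne 1$, and Proposition \ref{key} applies.
\end{proof}

This contains \cite[Theorem 2.1]{Mar17}. There $h_F^+$ is odd, so $|\Psi| = 1$ and $P$ is evaluation at one point. Moreover $p$ is assumed to divide the numerator of the mass $h_Fm$ but not $h_F$, so it divides the numerator of $m$.

\begin{proof}[Proof of Theorem B and Theorem A(i), (ii)]
Take $F = \Q$. Theorem B follows from Proposition \ref{key} with $n=1$, as the extra factors are algebraic integers. Theorem \ref{thm:cong} gives A(i). In A(ii) every prime is good, and Theorem \ref{thm:cong} gives a newform $f \sim E$ of level $N$. The Dirichlet series of $E_{2,N}$ is $\zeta(s)\zeta(s-1)\prod_{\ell \mid N}(1-\ell^{1-s})$. So this series and that of $f$ both have the form
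\[ \prod_{\ell \mid N} (1-\lambda_\ell \ell^{-s})^{-1} \prod_{\ell \nmid N} (1-\lambda_\ell \ell^{-s} + \ell^{1-2s})^{-1}, \]
with $\lambda_\ell = \lambda_\ell(E)$ and $\lambda_\ell = \lambda_\ell(f)$ respectively. Thus all nonconstant coefficients agree mod $\frakp$. The constant term of $E_{2,N}$ is $\frac{\varphi(N)}{24} \equiv 0 \bmod \frakp$.
\end{proof}

The rest of this section is not needed for the proofs.

\begin{rem}
Let $v$ be the valuation at $\frakp$, and choose each $\ell_f$ to minimize the valuation of its factor. With $P$ as in Theorem \ref{thm:cong}, the proposition gives
\[ \sum_{f \in \calF}\ \min_{\ell \text{ good}} v\bigl(\lambda_\ell(E) - \lambda_\ell(f)\bigr) \ \ge\ v(m/|\Psi|). \]
A bound of this kind is obtained in \cite[Remark 2.3]{MW} from the commutative algebra of Berger, Klosin and Kramer \cite{BKK}. For example, if $N = N_1 = 32$, then $m = \frac43$ and the only newform is $f = q - 2q^5 - 3q^9 + 6q^{13} + \cdots$. Hence $a_\ell(f) \equiv \ell+1 \bmod 4$ for all odd primes $\ell$.
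\end{rem}

\begin{rem} \label{rem:theta}
Over $\Q$, a theta series can take the place of $\delta$, and then no automorphic representations are needed. For a right ideal $J$ in the class $x$, put $\theta_x = \frac12\sum_{\alpha \in J} q^{\nu(\alpha)/\nu(J)}$. These quadratic forms have level $N$ and square determinant, and they lie in one genus. So the $\theta_x$ lie in $M_2(N)$ \cite[Ch.\ 40]{Voi} and differ by cusp forms \cite{Sie}. Putting $Z = \sum_x \theta_x/w_x$, we get the classical decomposition (cf.\ \cite[\S5]{Gro})
\[ \theta_x = \tfrac 1m Z + g, \qquad g \in S_2(N). \]
For $k$ prime to $N$, the coefficient $a_k(Z)$ counts the integral right ideals of norm $k$, so it equals $\sigma(k) = a_k(E_{2,N})$. Apply $\prod_f (T_{\ell_f} - a_{\ell_f}(f))$, which kills $g$, and take the coefficient of $q$. Since the nonconstant coefficients of $\theta_x$ are integers, this proves Theorem B and hence A(i).

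If $N = N_1$ is squarefree, the same count gives $Z = E_{2,N}$. For $\ell \mid N$, the operator $T_\ell^2$ fixes each $\theta_x$, and hence $g$, because $\ell^2$ divides $\nu(\alpha)/\nu(J)$ exactly when $\alpha \in \ell J$. On $\ell$-old cusp forms the eigenvalues of $T_\ell$ are roots of polynomials $X^2 - aX + \ell$ with $|a| < \ell+1$, so they are not $\pm1$. Thus $g$ is new. We may then restrict the product to newforms of level $N$ and allow $\ell_f \mid N$, and A(ii) follows as before.
\end{rem}

\section{Nonvanishing $L$-values} \label{sec3}

Assume now that $\frakN = \frakN_1$ is squarefree. Then every prime is good, and $\calO$ can be any maximal order of $B$. We use one direction of Waldspurger's theorem \cite[Th\'eor\`eme 2]{Wal}: if $K \subset B$ is a quadratic extension of $F$ and $\phi \in \calS_f$, then
\begin{equation} \label{eq:wald}
 \int_{K^\times\A_F^\times \bs \A_K^\times} \phi(t)\, dt \ne 0 \quad\Longrightarrow\quad L(1,f_K) \ne 0.
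\end{equation}

\begin{thm} \label{thm:nonv}
Let $K/F$ be a CM quadratic extension which is ramified at some finite prime, and in which no prime factor of $\frakN$ splits. If $p$ divides the numerator of $m/h_K$, then some newform $f$ of level $\frakN$ has $\lambda_\ell(f) \equiv \lambda_\ell(E) \bmod \frakp$ for all $\ell$ and $L(1,f_K) \ne 0$.
\end{thm}

\begin{proof}
No place ramified in $B$ splits in $K$, so $K$ embeds in $B$. Choose $\calO$ to contain $\frako_K$. The inclusion $\hat K^\times \subset \hat B^\times$ induces a map $\Cl(\frako_K) \to \Cl(\calO)$, and
\[ P(\phi) = \sum_{t \in \Cl(\frako_K)} \phi(t) \]
is a positive multiple of the integral in \eqref{eq:wald}. As $K$ does not lie in the narrow Hilbert class field of $F$, the norm maps $\Cl(\frako_K)$ onto the narrow class group of $F$. Hence $P(\psi\circ\nu) = 0$ for $\psi \ne 1$. Proposition \ref{key} with $n = h_K$ gives $f \in \calF_P$ with $f \sim E$, and $L(1,f_K) \ne 0$ by \eqref{eq:wald}.
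\end{proof}

When $h_F^+$ is odd, every quadratic extension of $F$ is ramified at some finite prime. So the case $p \nmid h_K$ gives \cite[Proposition 3.1]{Mar17}. For $F = \Q$, together with the comparison of $q$-expansions in Section \ref{sec2}, it gives Theorem A(iii).

\begin{ex}
Let $N = 17$ and $p = 2$. Then $m = \frac43$, and there is one newform $f$. Theorem \ref{thm:nonv} shows that $L(1,f_K) \ne 0$ for every imaginary quadratic $K$ in which $17$ does not split and for which $4 \nmid h_K$. This includes fields of even class number, such as $\Q(\sqrt{-5})$.
\end{ex}

\begin{thebibliography}{BKK14}

\bibitem[BKK14]{BKK} T.~Berger, K.~Klosin and K.~Kramer, \emph{On higher congruences between automorphic forms}, Math. Res. Lett. \textbf{21} (2014), 71--82.

\bibitem[BH06]{BH} C.~J. Bushnell and G.~Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Grundlehren Math. Wiss. 335, Springer, 2006.

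\bibitem[Gro87]{Gro} B.~H. Gross, \emph{Heights and the special values of $L$-series}, Number theory (Montreal, 1985), CMS Conf. Proc. 7, Amer. Math. Soc., 1987, 115--187.

\bibitem[Hid81]{Hid} H.~Hida, \emph{Congruences of cusp forms and special values of their zeta functions}, Invent. Math. \textbf{63} (1981), 225--261.

\bibitem[Hof63]{Hof} A.~J. Hoffman, \emph{On the polynomial of a graph}, Amer. Math. Monthly \textbf{70} (1963), 30--36.

\bibitem[JL70]{JL} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Mar17]{Mar17} K.~Martin, \emph{The Jacquet--Langlands correspondence, Eisenstein congruences, and integral $L$-values in weight 2}, Math. Res. Lett. \textbf{24} (2017), 1775--1795. Cited in the corrected version, arXiv:1601.03284.

\bibitem[Mar18]{Mar18} K.~Martin, \emph{Congruences for modular forms mod 2 and quaternionic $S$-ideal classes}, Canad. J. Math. \textbf{70} (2018); arXiv:1701.07864.

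\bibitem[Mar20]{Mar20} K.~Martin, \emph{The basis problem revisited}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1804.04234.

\bibitem[MW]{MW} K.~Martin and S.~Wakatsuki, \emph{Mass formulas and Eisenstein congruences in higher rank}, arXiv:1907.03417.

\bibitem[Maz77]{Maz} B.~Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem[Sie35]{Sie} C.~L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen}, Ann. of Math. \textbf{36} (1935), 527--606.

\bibitem[Sug]{Sug} K.~Sugiyama, \emph{Zeta functions of Ramanujan graphs and modular forms}, arXiv:1905.04297.

\bibitem[Voi21]{Voi} J.~Voight, \emph{Quaternion algebras}, Grad. Texts in Math. 288, Springer, 2021.

\bibitem[Wal85]{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

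\end{thebibliography}

\end{document}
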